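\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Prescribed mixing speed for rough interfaces]{Mixing solutions for the Muskat problem with rough interfaces and prescribed speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

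\begin{abstract}
We construct mixing solutions of the unstable Muskat problem whose mixing zone opens at a prescribed variable speed, starting from interfaces that are only $C^1$ or have small corners. For asymptotically horizontal interfaces we find the optimal power at which the zone can close at infinity. If the speed is constant and the interface is close to a line in the Lipschitz norm, the solutions are global in time. This extends the existence theorem of Noisette and Sz\'ekelyhidi \cite{NS}.
\end{abstract}

\maketitle

\section{Introduction}

Two incompressible fluids of equal viscosity that move under gravity through a homogeneous porous medium \cite{Mu,ST} are described, in suitable units, by
\begin{equation}\label{ipm}
\partial_t\rho+\dv(\rho u)=0,\qquad \dv u=0,\qquad u+\nabla P=-\rho e_2 .
\end{equation}
Here $\rho$ is the density, $u$ the velocity and $P$ the pressure. We consider the unstable situation in which the heavier fluid starts above a graph:
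\begin{equation}\label{init}
\rho_0(x)=\sgn\bigl(x_2-z_0(x_1)\bigr).
\end{equation}
A perturbation of frequency $\xi$ of the flat interface grows like $e^{|\xi|t}$, and the evolution of a sharp interface is ill-posed in Sobolev spaces \cite{CG}. One expects instead a zone in which the fluids mix, with a width that grows linearly in time. For $z_0=0$ this zone was described by Otto \cite{Ot} through a relaxation. Building on \cite{CoFG}, Sz\'ekelyhidi \cite{Sz} realized it by weak solutions of \eqref{ipm}.

\subsection*{Subsolutions and mixing}

The macroscopic picture is encoded in the following notion from \cite{Sz}. We let the velocity be unbounded as $t\to0$, since this is unavoidable for some of our data.

\begin{definition}\label{d:sub}
Let $0<T\le\infty$, and let $(\rho,u,m)\in L^2_{loc}(\R^2\times[0,T))$ be bounded on $\R^2\times[\tau,T)$ for each $\tau>0$. We call it a \emph{subsolution} with mixing zone $\Omega_{mix}$ if $\R^2\times(0,T)$ is, up to a null set, the union of open sets $\Omega^+,\Omega^-,\Omega_{mix}$, and
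\begin{enumerate}
\item[(i)] $\partial_t\rho+\dv m=0$, $\dv u=0$, $\curl u=-\partial_{x_1}\rho$ and $\rho|_{t=0}=\rho_0$ in the sense of distributions;
\item[(ii)] $|m-\rho u+\frac12(1-\rho^2)e_2|\le\frac12(1-\rho^2)$ almost everywhere;
\item[(iii)] $\rho=\pm1$ in $\Omega^\pm$;
\item[(iv)] in $\Omega_{mix}$ the triple is continuous and the inequality in (ii) is strict.
\end{enumerate}
A subsolution that is bounded up to $t=0$ is called \emph{admissible}.
\end{definition}

Condition (ii) says that $|\rho|\le1$ and
\begin{equation}\label{w}
m=\rho u-(1-\rho^2)w,\qquad |w-\tfrac12e_2|\le\tfrac12 .
\end{equation}
The last inequality is the same as $|w|^2\le w_2$. Convex integration turns subsolutions into solutions.

\begin{theorem}[{\cite{Sz}, \cite[Section 3]{CCF}}]\label{t:h}
For every admissible subsolution with $T<\infty$ and $\Omega_{mix}\neq\emptyset$ there are infinitely many bounded weak solutions of \eqref{ipm}--\eqref{init} with $|\rho|=1$ a.e.\ that agree with the subsolution outside $\Omega_{mix}$ and take each of the values $\rho=\pm1$ on a set of positive measure in every space-time ball in $\Omega_{mix}$.
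\end{theorem}

We call such solutions \emph{mixing solutions}.

\begin{remark}\label{r:h}
In the cited proofs the difference between solution and subsolution is a weak limit of solutions of the homogeneous linear system that have compact support in $\Omega_{mix}$. It is bounded by $C(1+\|u\|_\infty)$, because one may take $M=2\|u\|_\infty+6$ in the bounded hull of \cite[Section 2]{CCF}. The argument can therefore be run separately in the sets $\Omega_{mix}\cap\{2^j<t<2^{j+1}\}$, $j\in\mathbb Z$. If $|u|\le C\log(e+1/t)$, the sum of the perturbations converges in $L^2_{loc}(\R^2\times[0,T))$. Such a subsolution thus also yields infinitely many mixing solutions, with the same type of bound, and $T=\infty$ is allowed.
\end{remark}

\subsection*{Mixing zones of prescribed speed}

Given a speed $c:\R\to(0,\infty)$, one looks for a \emph{pseudo-interface} $z(s,t)$ with $z(\cdot,0)=z_0$ and for a subsolution with
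\begin{equation}\label{zone}
\begin{split}
\Omega_{mix}&=\{|x_2-z(x_1,t)|<c(x_1)t\},\\
\Omega^\pm&=\{\pm(x_2-z(x_1,t))>c(x_1)t\}.
\end{split}
\end{equation}
For $z_0=0$ any constant $c<2$ is possible for all time \cite{Sz}. Castro, C\'ordoba and Faraco \cite{CCF} treated $z_0\in H^5$ and smooth speeds $1\le c<2$. Their density is linear across the zone, and $z$ moves with the averaged normal velocity; this equation is studied further in \cite{ACF}. F\"orster and Sz\'ekelyhidi \cite{FS} replaced the equation by a Taylor polynomial in time, which works for constant $c<2$ and weighted $C^{3,\alpha}$ data.

The closest result to ours is due to Noisette and Sz\'ekelyhidi \cite[Theorem 1.3]{NS}. Write $\la s\ra=(1+s^2)^{1/2}$. They assume that $z_0-\beta s\in C^{3,\alpha}$ and $c'\in C^\alpha$, both with decay $\la s\ra^{-1-\alpha}$, and that $\sup c<2$. They also need either $\inf c>0$, or $\beta=0$ and $c\ge c_{min}\la s\ra^{-2\alpha/3}$. For $\beta\ne0$ they remark that $c\ge c_{min}\la s\ra^{-\alpha/2}$ suffices.

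Later work has extended the geometry and the model. Castro, Faraco and Mengual \cite{CFM} treat closed and overturned $H^6$ curves. They also found a larger range of speeds, which for a graph reads $c<1+\sqrt{1+(z_0')^2}$. Maximally dissipating subsolutions were constructed for analytic data in \cite{CFG}, and fluids of different viscosities were treated for $H^5$ data in \cite{LM}. For curved interfaces all of these constructions are local in time and use more than three derivatives.

\subsection*{The main results}

Fix $0\le\theta<2$ and $0<\alpha<1$, and put $W(s)=\la s\ra^{-\theta}$. The unweighted case $\theta=0$ is included. We set
\[
\|g\|_W=\esssup\frac{|g|}{W},\qquad
[g]_W=\sup_{s\ne\sigma}\frac{|g(s)-g(\sigma)|}{|s-\sigma|^\alpha(W(s)+W(\sigma))},
\]
and $\|g\|_{\alpha,W}=\|g\|_W+[g]_W$. Discontinuities are measured by
\[
J(g)=\lim_{r\to0}\ \esssup_{|s-\sigma|\le r}\frac{|g(s)-g(\sigma)|}{W(s)} .
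\]
We write $u_0$ for the velocity that the Biot--Savart law assigns to $\rho_0$; see \eqref{BS}.

\begin{theorem}\label{t:local}
Given $L\ge1$, $\delta>0$, $\theta$ and $\alpha$, there is $\eps_0>0$ with the following property. Let $z_0=\beta s+\tilde z_0$ be $L$-Lipschitz, with $\tilde z_0$ bounded and $\|\tilde z_0'\|_W<\infty$. Let $c\in C^1(\R)$ be positive with $\|c'\|_{\alpha,W}<\infty$, and assume that
\begin{gather}
c\le1+\sqrt{1+(z_0')^2}-\delta\quad\text{a.e.},\label{upper}\\
J(z_0')<\eps_0\essinf_{\R}\frac{c\sqrt{c+(z_0')^2}}{W}.\label{lower}
\end{gather}
Then for some $T>0$ there are a pseudo-interface $z$ and a subsolution on $[0,T)$ with mixing zone \eqref{zone}. Moreover:
\begin{enumerate}
\item[(a)] The function $z$ is continuous, $\|\partial_sz(\cdot,t)-\beta\|_W$ is bounded, and $\partial_tz$, $\partial_s^2z$ are continuous for $t>0$. If $z_0'$ is uniformly continuous, then $\partial_sz(\cdot,t)\to z_0'$ uniformly as $t\to0$.
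\item[(b)] The subsolution is continuous for $t>0$, and $|u|+|m|\le C\log(e+1/t)$. It is admissible if $u_0$ is bounded. If $u_0$ is unbounded, then \eqref{init} has no admissible subsolution at all.
\end{enumerate}
In particular there are infinitely many mixing solutions with mixing zone \eqref{zone}.
\end{theorem}

With $\theta=0$ and $\inf c>0$, the theorem covers every bounded perturbation of a line whose derivative is uniformly continuous, periodic ones for instance. It also covers interfaces of arbitrary slope with small corners. The velocity $u_0$ is bounded if $z_0'$ is H\"older or Dini continuous.

The data of \cite{NS} correspond to $\theta=1+\alpha$ and $J(z_0')=0$. For them \eqref{lower} holds as soon as
\[
c\ge c_{min}\la s\ra^{-2(1+\alpha)/3},\qquad\text{or}\qquad \beta\ne0\ \text{ and }\ c\ge c_{min}\la s\ra^{-(1+\alpha)} .
\]
The exponents in \cite{NS} are $2\alpha/3$ and $\alpha/2$.

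Our estimates respect the scaling of \eqref{ipm}, and this leads to a global result.

\begin{theorem}\label{t:global}
Given $L\ge1$ and $\delta>0$, there is $\eps_0>0$ with the following property. Let $|\beta|\le L$, and let $c$ be a constant with $0<c\le1+\sqrt{1+\beta^2}-\delta$. Let $z_0=\beta s+\tilde z_0$, with $\tilde z_0$ bounded and
\[
\|\tilde z_0'\|_\infty\le\eps_0\,c\sqrt{c+\beta^2}.
\]
Then the conclusions of Theorem \ref{t:local} hold with $\theta=0$ and $T=\infty$.
\end{theorem}

The third theorem shows in what sense the conditions on $c$ are sharp. We say that a subsolution is \emph{at rest at infinity} if $u(x,t)\to0$ as $|x_2|\to\infty$ for a.e.\ $t$. For $\beta=0$ our subsolutions have this property.

\begin{theorem}\label{t:sharp}
\begin{enumerate}
\item[(a)] Let $0<\theta<2$. If $\|z_0\|_W+\|z_0'\|_W<\infty$, $J(z_0')=0$ and $c=\la s\ra^{-2\theta/3}$, then the subsolution of Theorem \ref{t:local} satisfies
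\begin{equation}\label{thin}
\rho=\sgn x_2\quad\text{for }|x_2|>A\la x_1\ra^{-\kappa}
\end{equation}
with $\kappa=2\theta/3$ and some $A$. On the other hand, there is $z_0\in C^\infty(\R)$, with $\|\partial_s^jz_0\|_W<\infty$ for all $j\ge0$, for which no subsolution at rest at infinity satisfies \eqref{thin} with $\kappa>2\theta/3$, whatever $A$ and $T$ are.
\item[(b)] Let $0<c\le1$ and $z_0=a_0\cos s$. If $|a_0|\le\eps_0c^{3/2}$, then the subsolution of Theorem \ref{t:global} satisfies
\begin{equation}\label{thin2}
\rho=\sgn x_2\quad\text{for }|x_2|>Ac(1+t)
\end{equation}
with an absolute constant $A$. On the other hand, let $\nu<3/2$ and $A$ be given. If $c$ is small enough and $a_0=c^\nu$, then no subsolution on $[0,\infty)$ at rest at infinity satisfies \eqref{thin2}.
\item[(c)] Consider a subsolution with mixing zone \eqref{zone}, where $c\in C^1(\R)$, $z\in C^1(\R\times(0,T))$, and $z,\partial_sz$ are continuous up to $t=0$. Suppose that $t\|u(t)\|_\infty\to0$ as $t\to0$, and that for $t>0$ the velocity has continuous limits on $\partial\Omega_{mix}$ from the inside. Then $c\le1+\sqrt{1+(z_0')^2}$.
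\end{enumerate}
\end{theorem}

The pseudo-interfaces constructed in \cite{NS} for $\beta=0$ decay like $\la s\ra^{-1-\alpha}$. By (a), in that class the exponent $2(1+\alpha)/3$ cannot be improved. Part (c) is a counterpart of the bound $c\le2$ that is proved in \cite{Sz} for subsolutions independent of $x_1$.

We do not treat large corners or the endpoint $\delta=0$, and we do not prove that the decay rate is optimal when $\beta\ne0$. The negative statements in (a) and (b) concern zones that stay near the axis; they do not exclude thin zones around a pseudo-interface that develops large fingers. Finally, the pseudo-interface of \cite{NS} is $C^2$ in time up to $t=0$, and we make no such claim for ours.

The proof rests on one observation. Inequality (ii) leaves free a horizontal mass flux of size $tc\sqrt{c+(z_0')^2}$. In \cite{FS,NS} this flux absorbs the remainder of a Taylor expansion. We use it instead to add a diffusion $Kt\partial_s^2$ to the equation of \cite{CCF}. In the linear model $\partial_t\hat z=(|\xi|-Kt\xi^2)\hat z$ no mode is amplified by more than $e^{1/(2K)}$, so no derivative is lost.

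Section \ref{s:sub} reduces the construction of a subsolution to an equation for $z$ and two inequalities. Section \ref{s:u} contains the estimates for the velocity. In Section \ref{s:z} we solve the equation and prove Theorems \ref{t:local} and \ref{t:global}. Theorem \ref{t:sharp} is proved in Section \ref{s:sharp}.

\section{Subsolutions with a linear density profile}\label{s:sub}

Let $c\in C^1(\R)$ be positive, and let $z\in C^1(\R\times(0,T))$ tend to $z_0$ locally uniformly as $t\to0$. As in \cite{CCF} we put
\begin{equation}\label{rho}
\begin{split}
f(s,\lambda,t)&=z(s,t)+\lambda c(s)t,\qquad |\lambda|\le1,\\
\rho(x,t)&=\frac12\int_{-1}^1\sgn\bigl(x_2-f(x_1,\lambda,t)\bigr)\,d\lambda .
\end{split}
\end{equation}
Thus $\rho=\lambda$ on the graph of $f(\cdot,\lambda,t)$, and $\rho=\pm1$ in $\Omega^\pm$. Let $u$ solve $\dv u=0$, $\curl u=-\partial_{x_1}\rho$. We assume that $u$ is continuous for $t>0$ and has the integrability and boundedness required in Definition \ref{d:sub}. On the level curves we write
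\[
U(s,\lambda,t)=u\bigl(s,f(s,\lambda,t),t\bigr),\qquad V=U_2-U_1\partial_sf .
\]
A bar denotes the mean over $\lambda\in[-1,1]$. Given a continuous reference slope $p=p(s)$, set
\begin{equation}\label{k}
k=\frac{c(1-c)p}{3(1+p^2)} .
\end{equation}

\begin{proposition}\label{p:sub}
Suppose that $|p|\le L$ and $c\le1+\sqrt{1+p^2}-\delta$. There is $\eta_0=\eta_0(L,\delta)>0$ such that the following holds. Assume that
\begin{equation}\label{zG}
\partial_tz=\overline V-t\,\partial_sG,
\end{equation}
where $G(s,t)$ and $\partial_sG$ are continuous, and that
\begin{align}
|G-k|&\le\eta_0\,c\sqrt{c+p^2},\label{c1}\\
|V-\overline V|+t|\partial_sG|+|\partial_sf-p|&\le\eta_0\,(c+p^2)\label{c2}
\end{align}
for all $s,\lambda,t$. Then there is $m$, continuous for $t>0$ and with $|m|\le|u|+1$, such that $(\rho,u,m)$ is a subsolution with mixing zone \eqref{zone}.
\end{proposition}

\begin{proof}
We look for $m$ of the form \eqref{w}. In $\Omega_{mix}$ we use the coordinates $(s,\lambda)$, whose area element is $ct\,ds\,d\lambda$, and put $w_n=w_2-w_1\partial_sf$. After multiplication by $ct$, the equation $\partial_t\rho+\dv m=0$ reads
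\[
V-\partial_tz-\lambda c=\partial_s\bigl(ct(1-\lambda^2)w_1\bigr)+\partial_\lambda\bigl((1-\lambda^2)w_n\bigr).
\]
By \eqref{zG} it is solved by
\[
w_1=\frac{3G}{2c},\qquad
w_n=\frac c2-\frac\lambda2\,t\partial_sG+\frac1{1-\lambda^2}\int_{-1}^\lambda(V-\overline V)\,d\mu .
\]
Since $V-\overline V$ has mean zero, the last term is at most $\sup_\mu|V-\overline V|$ in modulus. Hence $w$ is bounded and continuous in $\Omega_{mix}$. For $t>0$ the density is locally Lipschitz, and $(1-\rho^2)w$ is continuous and vanishes on $\partial\Omega_{mix}$. So the equation holds across $\partial\Omega_{mix}$ as well. The initial condition holds because $\rho(t)\to\rho_0$ in $L^1_{loc}$.

It remains to check that $|w-\frac12e_2|<\frac12$. By \eqref{k},
\[
w-\tfrac12e_2=\frac{c-1}{2(1+p^2)}(-p,1)+\frac{3(G-k)}{2c}(1,p)+re_2,
\]
where $r=w_n-\frac c2+(\partial_sf-p)w_1$. The first two vectors are orthogonal. Thus \eqref{c1} and \eqref{c2} give
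\[
|w-\tfrac12e_2|^2\le\frac{(c-1)^2}{4(1+p^2)}+C(L)\,\eta_0\,(c+p^2).
\]
On the other hand,
\[
1+p^2-(c-1)^2\ge\delta\bigl(\sqrt{1+p^2}-1+c\bigr)\ge\frac{\delta(c+p^2)}{2+L}.
\]
The strict inequality follows if $\eta_0$ is small.
\end{proof}

\section{Estimates for the velocity}\label{s:u}

Decreasing $\alpha$ preserves the hypotheses of Theorem \ref{t:local}, so from now on we assume that $\alpha+\theta<2$. In this section the constants depend only on $L,\alpha,\theta$, unless we say otherwise.

\begin{lemma}\label{l:W}
We have $W(\sigma)\le C\la s-\sigma\ra^\theta W(s)$, and for $h>0$
\begin{equation}\label{Wint}
\int_\R\frac{W(\sigma)\,d\sigma}{(h+|s-\sigma|)^{2-\alpha}}\le Ch^{\alpha-1}\la h\ra^\theta W(s).
\end{equation}
\end{lemma}

\begin{proof}
The first bound is Peetre's inequality. If $\la s\ra\le2\la h\ra$ or $|\sigma|\ge|s|/2$, then $W(\sigma)\le C\la h\ra^\theta W(s)$, and this part of the integral obeys \eqref{Wint}. The rest occurs only when $\la s\ra>2\la h\ra$, and is at most $C\la s\ra^{\alpha-2}\int_{|\sigma|\le|s|}W$. For $\theta<1$ this is at most $C\la s\ra^{\alpha-1}W(s)\le Ch^{\alpha-1}W(s)$. For $\theta\ge1$ it is at most $C\la s\ra^{\alpha-2}\log(1+\la s\ra)\le CW(s)$, and $h^{\alpha-1}\la h\ra^\theta\ge1$.
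\end{proof}

Let $\mathcal G_L$ be the set of $L$-Lipschitz functions $g$ for which $g-\beta s$ is bounded. For $g\in\mathcal G_L$ put $\rho^g=\sgn(x_2-g(x_1))$ and $\gamma(\sigma)=\sigma+ig(\sigma)$. With $\zeta=x_1+ix_2$, define $u^g$ off the graph by
\begin{equation}\label{BS}
u^g_1-iu^g_2=i\rho^g+\Phi(\zeta),\qquad
\Phi(\zeta)=\frac1\pi\lim_{R\to\infty}\int_{-R}^R\frac{d\sigma}{\zeta-\gamma(\sigma)} .
\end{equation}
This is the Biot--Savart law. Indeed, $\Phi$ is the Cauchy transform of the measure $\frac12\partial_{x_2}\rho^g$, so applying $\partial_{x_1}+i\partial_{x_2}$ gives $\dv u^g=0$ and $\curl u^g=-\partial_{x_1}\rho^g$. We set $u_0=u^{z_0}$. For the line $g=\beta s$ one finds $u^g=-\rho^g\beta(1,\beta)/(1+\beta^2)$, and so $|u^g|\le1$.

The values of the integrand at $\sigma$ and $-\sigma$ add up to $O(\sigma^{-2})$. Therefore, off the graph, $u^g(x)$ depends continuously on $x$ and on $g\in\mathcal G_L$, under bounded and locally uniform convergence of $g-\beta s$.

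\begin{lemma}\label{l:sheet}
Let $g\in\mathcal G_L$ and $x=(s,g(s)+h)$ with $h\ne0$. For every $p_0\in\R$,
\begin{equation}\label{grad0}
|\nabla u^g(x)|\le C\int_\R\frac{|g'(\sigma)-p_0|}{(|h|+|s-\sigma|)^2}\,d\sigma .
\end{equation}
In particular,
\begin{equation}\label{grad}
|\nabla u^g(x)|\le C\min\bigl\{|h|^{-1},\ [g']_W\,|h|^{\alpha-1}\la h\ra^\theta W(s)\bigr\}.
\end{equation}
If $g_0\in\mathcal G_L$ and $|h|>2\|g-g_0\|_\infty$, then
\begin{equation}\label{comp}
|u^g(x)-u^{g_0}(x)|\le C\int_\R\frac{|g(\sigma)-g_0(\sigma)|}{(|h|+|s-\sigma|)^2}\,d\sigma\le \frac{C\|g-g_0\|_\infty}{|h|}.
\end{equation}
\end{lemma}

\begin{proof}
The Lipschitz bound gives $|h|+|s-\sigma|\le C|\zeta-\gamma(\sigma)|$. Since $\int(\zeta-\gamma)^{-2}d\gamma=0$ and $(1+ip_0)\,d\sigma=d\gamma-i(g'-p_0)\,d\sigma$, we have
\[
(1+ip_0)\Phi'(\zeta)=\frac i\pi\int_\R\frac{g'(\sigma)-p_0}{(\zeta-\gamma(\sigma))^2}\,d\sigma .
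\]
This proves \eqref{grad0}. The choices $p_0=0$ and $p_0=g'(s)$, together with \eqref{Wint}, give \eqref{grad}. In \eqref{comp} the point $x$ lies on the same side of both graphs, at vertical distance at least $|h|/2$ from each, and we subtract the two integrals in \eqref{BS}.
\end{proof}

Compare $g$ with the line $\beta s$ at a large height and integrate \eqref{grad} vertically. This gives $|u^g(x)|\le C_g\log(e+1/|h|)$. If $g'$ is Dini continuous, then \eqref{grad0} is integrable in $h$ near $0$, uniformly in $s$, and so $u^g$ is bounded.

We now fix $t>0$ and return to the density \eqref{rho}. Write $u^\mu$ for the velocity of the graph $f(\cdot,\mu,t)$, and define
\begin{equation}\label{u}
u=\frac12\int_{-1}^1u^\mu\,d\mu,\qquad \mathcal U=\sup_\mu\|u^\mu\|_\infty .
\end{equation}

\begin{proposition}\label{p:u}
Assume that $t\le1$ or $\theta=0$, that $0<c\le L$, and that for every $\mu$
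\[
f(\cdot,\mu,t)\in\mathcal G_L,\qquad t^\alpha[\partial_sf(\cdot,\mu,t)]_W\le\eta\le L .
\]
Then, with $d=|s-\sigma|$ and for any $g_0\in\mathcal G_L$,
\begin{align}
\mathcal U&\le\|u^{g_0}\|_\infty+C\log\bigl(e+\|z-g_0\|_\infty/t\bigr),\label{u1}\\
|U(s,\lambda)-U(\sigma,\lambda)|&\le C\eta\,(d/t)^\alpha\la d\ra^{2\theta}W(s),\label{u2}\\
|V(s,\lambda)-\overline V(s)|&\le C\eta W(s)+Ct|c'(s)|\,\mathcal U.\label{u3}
\end{align}
\end{proposition}

\begin{proof}
Let $g=f(\cdot,\mu,t)$ and $h_0=2\|g-g_0\|_\infty+t$. At heights $|h|\ge h_0$ we have $|u^\mu|\le\|u^{g_0}\|_\infty+C$ by \eqref{comp}. To reach smaller heights we integrate \eqref{grad} vertically, using the first bound for $t\le|h|\le h_0$ and the second for $|h|\le t$. This adds at most $C\log(h_0/t)+C\eta$, and \eqref{u1} follows.

For \eqref{u2} let $\mu<\lambda$; the case $\mu>\lambda$ is symmetric. Join the two points on the graph of $f(\cdot,\lambda,t)$ by going up a distance $d$, following the graph of $f(\cdot,\lambda,t)+d$, and going down again. This path stays above the graph of $g$, at heights at most $2Lt+d$. Its middle part has length at most $Cd$ and lies at heights at least $d$. By \eqref{grad}, the variation of $u^\mu$ along the path is at most $C\eta t^{-\alpha}d^\alpha\la d\ra^{2\theta}W(s)$. Now average over $\mu$.

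By \eqref{grad}, $u^\mu$ has continuous traces on both sides of the graph of $g$. Their normal components agree, because $\dv u^\mu=0$. Hence the function $x_2\mapsto u^\mu(s,x_2)\cdot(-g'(s),1)$ is continuous. By \eqref{grad} again, its oscillation on $|x_2-g(s)|\le2Lt$ is at most $C\eta W(s)$. Replacing $g'(s)$ by $\partial_sf(s,\lambda,t)$ changes its values by at most $2t|c'(s)|\,\mathcal U$. Averaging over $\mu$ gives \eqref{u3}.
\end{proof}

Each point lies on at most one of the graphs $f(\cdot,\mu,t)$. So when $\mathcal U$ stays bounded, dominated convergence shows that $u(x,t)$ is continuous in $x$ and $t>0$, and depends continuously on $z$ in the sense described after \eqref{BS}.

\section{Construction of the pseudo-interface}\label{s:z}

Let $z_0,z_*\in\mathcal G_L$, where $z_*$ is a smooth reference curve, and let $0<c\le L+2$. Put $p=z_*'$, define $k$ by \eqref{k}, and assume that
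\[
M_*:=[p]_W+\|p'\|_{\alpha,W}+\|c'\|_{\alpha,W}+\|k'\|_{\alpha,W}<\infty .
\]
We write
\[
y=z-z_*,\qquad q=\partial_sy,\qquad q_0=z_0'-p,\qquad \ell(t)=\log\bigl(e+\|\tilde z_0\|_\infty/t\bigr).
\]
For a large constant $K\ge1$ we shall solve \eqref{zG} with $G=k-Kq$. This equation reads
\begin{equation}\label{eq}
\partial_tz+b\,\partial_sz=a+Kt\,\partial_s^2y,\qquad z(\cdot,0)=z_0,
\end{equation}
where the coefficients depend on $z$ through \eqref{rho} and \eqref{u}:
\begin{equation}\label{ab}
a=\overline{U_2}-tc'\,\overline{\lambda U_1}-tk',\qquad b=\overline{U_1}.
\end{equation}

The drift $b$ may be of size $\log(1/t)$, so it cannot be treated as a perturbation. We remove it by following one of its trajectories, a device familiar from critical drift-diffusion equations \cite{CV,Si}. Let $\Gamma_r$ be the Gaussian of variance $r^2$. In the next lemma $a$ and $b$ are given functions, continuous in $s$ and piecewise continuous in $t$.

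\begin{lemma}\label{l:lin}
Suppose that $\|a(t)\|_\infty+\|b(t)\|_\infty$ is integrable on $(0,t_0)$ and that, with $d=|s-\sigma|$,
\begin{multline}\label{N}
|a(s,t)-a(\sigma,t)|+|b(s,t)-b(\sigma,t)|+\|b(t)\|_\infty|p(s)-p(\sigma)|\\
\le N(d/t)^\alpha\la d\ra^{2\theta}W(s).
\end{multline}
Put $R_0=\int_0^{t_0}\|b(t)\|_\infty dt$. If $\theta>0$, assume also that $\sqrt Kt_0+R_0\le1$. Let $z$ solve \eqref{eq} on $[0,t_0]$, with $y,q$ bounded and $\partial_sq$ continuous for $t>0$. Then for each $s_0$ there is $s_1$ with $|s_1-s_0|\le R_0$ such that, for $j=0,1$,
\begin{multline}\label{lin}
t_0^j\,\bigl|\partial_s^jq(s_0,t_0)-(\partial^j\Gamma_{\sqrt Kt_0}*q_0)(s_1)\bigr|\\
\le CK^{(\alpha-1)/2}N\bigl(1+\|\partial_sz\|_\infty\bigr)W(s_0),
\end{multline}
where $C$ depends only on $\alpha$ and $\theta$.
\end{lemma}

\begin{proof}
Let $X$ be a solution of $X'=b(X,t)$ with $X(t_0)=s_0$; uniqueness is not needed. Put $b_0(t)=b(X(t),t)$ and $s_1=X(0)$. Then
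\[
\partial_ty+b_0\partial_sy-Kt\partial_s^2y=F:=a-(b-b_0)\partial_sz-b_0p .
\]
The coefficients on the left depend only on time. With $r(t)^2=K(t_0^2-t^2)$, Duhamel's formula shows that the difference inside the modulus in \eqref{lin} equals
\[
\int_0^{t_0}\!\!\int_\R\partial^{j+1}\Gamma_{r(t)}\bigl(X(t)-\sigma\bigr)\,\bigl[F(\sigma,t)-F(X(t),t)\bigr]\,d\sigma\,dt .
\]
Here we used that $\partial^{j+1}\Gamma_r$ has integral zero. Since $b-b_0$ vanishes at $X(t)$, \eqref{N} bounds the square bracket by
\[
CN(1+\|\partial_sz\|_\infty)(d/t)^\alpha\la d\ra^{2\theta}W(s_0),\qquad d=|\sigma-X(t)|.
\]
If $\theta>0$, then $r(t)\le1$, so the factor $\la d\ra^{2\theta}$ only changes the constant in the Gaussian integral. We are left with
\[
\int_0^{t_0}r(t)^{\alpha-j-1}t^{-\alpha}\,dt=CK^{(\alpha-j-1)/2}\,t_0^{-j},
\]
which is finite because $0<\alpha<1$.
\end{proof}

\begin{proposition}\label{p:z}
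There are $C_0,C_1,K_0\ge1$, depending only on $L,\alpha,\theta$, with the following property. Let $K\ge K_0$, $0<\eps\le1/(C_0K)$ and $\|q_0\|_W\le\eps$. Then \eqref{eq}--\eqref{ab} has a solution on some interval $[0,T)$, with $\partial_tz$ and $\partial_s^2z$ continuous for $t>0$, such that
\begin{equation}\label{boot}
|q|+t|\partial_sq|\le C_0\eps W,\qquad |z-z_0|\le C_1t\,\ell(t).
\end{equation}
Moreover, with $C=C(L,\alpha,\theta)$,
\begin{equation}\label{out}
\mathcal U\le C\ell(t),\qquad |V-\overline V|+t|k'|+t|c'|\le C\eps W .
\end{equation}
If $\theta=0$ and $M_*=0$, then $T=\infty$.
\end{proposition}

\begin{proof}
The constants are chosen in the order $C_1,C_0,K_0$. If $\theta=0$ and $M_*=0$, let $T=\infty$. Otherwise choose $T\le1$ so small that
\begin{equation}\label{T}
M_*t^\alpha\ell(t)\le\eps\quad(0<t\le T),\qquad \sqrt KT+C_1\int_0^T\ell\,dt\le1 .
\end{equation}

\smallskip
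\emph{Step 1: the coefficients.} Suppose that $z(\cdot,t)$ satisfies \eqref{boot} at some time $t<T$. Distinguishing $|s-\sigma|\le t$ from $|s-\sigma|>t$, we find $t^\alpha[q]_W\le CC_0\eps$. Since $\partial_sf=p+q+\lambda tc'$, it follows from \eqref{T} that
\[
|\partial_sf|\le L+2,\qquad t^\alpha[\partial_sf]_W\le CC_0\eps\le C .
\]
So Proposition \ref{p:u} applies, with a larger $L$ and with $\eta=CC_0\eps$. We take $g_0=\beta s$ in \eqref{u1} and use $e+\|\tilde z_0\|_\infty/t+C_1\ell\le(1+C_1)e^{\ell}$. This gives
\begin{equation}\label{sup}
\mathcal U+|a|+|b|\le C\bigl(1+\log(1+C_1)\bigr)\ell(t),
\end{equation}
where $C$ does not depend on $C_0$, $C_1$ or $K$.

By \eqref{u2}, the bound \eqref{N} holds at time $t$ with $N=C'C_0\eps$, where $C'$ may depend on $C_1$ but not on $C_0$ or $K$. Indeed, the contributions that do not come from increments of $U$ come from increments of $c'$, $k'$ and $p$. They are at most $C'M_*\ell(t)d^\alpha(W(s)+W(\sigma))$, and \eqref{T} absorbs them. In the same way \eqref{u3} gives \eqref{out}.

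\smallskip
\emph{Step 2: approximate solutions.} We use a time delay. For $n\in\mathbb N$ let $z^n$ solve \eqref{eq} with the following coefficients $a^n,b^n$. They vanish for $t\le1/n$. For $t>1/n$ they are the functions \eqref{ab} computed from $z^n$ at the earlier time $nt/(n+1)$.

Let $t_j=\frac1n(1+\frac1n)^j$. We show by induction that $z^n$ exists and satisfies \eqref{boot} on $[0,t_j]\cap[0,T)$. On the interval under consideration the coefficients are already determined by the previous step; for $j=0$ they are zero. By Step 1 they satisfy \eqref{sup} and \eqref{N}, up to a fixed factor caused by the delay. So \eqref{eq} is the heat equation, after a change of time, for $t\le1/n$. For $t>1/n$ it is a linear uniformly parabolic equation with bounded coefficients that are uniformly H\"older continuous in $s$. It has a unique solution with $y,q$ bounded and $\partial_sq$ continuous for $t>0$.

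We take $C_1$ so large that \eqref{sup} implies $|b^n|\le C_1\ell(t)$. Then Lemma \ref{l:lin} applies by \eqref{T}. By Lemma \ref{l:W}, the Gaussian terms in \eqref{lin}, multiplied by $t_0^j$, add up to at most $C_2\eps W(s_0)$, where $C_2=C_2(\theta)\ge1$. With $Q=\sup|q|<\infty$ we obtain
\[
|q|+t|\partial_sq|\le\bigl(C_2+C'K^{(\alpha-1)/2}C_0(1+L+Q)\bigr)\eps W .
\]
Let $C_0=2C_2$, and choose $K_0$ so that $C'K_0^{(\alpha-1)/2}(L+2)\le\frac12$. As $C_0\eps\le1$, we first get $Q\le\frac12+\frac{1+L+Q}{2(L+2)}$, that is, $Q\le1$. The first bound in \eqref{boot} then follows.

The equation, \eqref{sup} and $Kt|\partial_sq|\le1$ now give
\[
|\partial_tz^n|\le C\bigl(1+\log(1+C_1)\bigr)\ell(t),
\]
again with $C$ independent of $C_0,C_1,K$. Since $\int_0^t\ell\le2t\ell(t)$, the second bound in \eqref{boot} follows if $C_1$ was chosen large. This completes the induction.

\smallskip
\emph{Step 3: the limit.} By the Arzel\`a--Ascoli theorem, a subsequence of $z^n$ converges locally uniformly on $\R\times[0,T)$ to a function $z$. By \eqref{boot}, $\partial_sz^n\to\partial_sz$ locally uniformly for $t>0$. By the continuity noted at the end of Section \ref{s:u}, $a^n$ and $b^n$ converge pointwise, and locally boundedly for $t>0$, to the coefficients \eqref{ab} of $z$. So $z$ solves \eqref{eq} in distributions and satisfies \eqref{boot}. For $t>0$ the function $a-b\,\partial_sz$ is continuous, and locally uniformly H\"older continuous in $s$. Interior regularity for the heat equation shows that $\partial_tz$ and $\partial_s^2z$ are continuous. Step 1 gives \eqref{out}.
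\end{proof}

\begin{proof}[Proof of Theorems \ref{t:local} and \ref{t:global}]
\emph{The reference curve.} In Theorem \ref{t:global} we take $z_*=\beta s$, $\theta=0$, $\alpha=\frac12$ and $\eps=\eps_0c\sqrt{c+\beta^2}$, and we replace $L$ by $L+1$. Then $M_*=0$.

In Theorem \ref{t:local} we choose $\eps$ strictly between the two sides of \eqref{lower}. Let $z_*$ be a mollification of $z_0$ at a scale so small that $|z_0'-p|\le\eps W$ a.e. The function $p-\beta$ and all its derivatives are $O(W)$, so $M_*<\infty$. Moreover $|z_0'-p|\le\eps_0c\sqrt{c+(z_0')^2}$. For small $\eps_0$ we therefore have, in both theorems,
\begin{equation}\label{epsW}
\|q_0\|_W\le\eps,\qquad \eps W\le2\eps_0\,c\sqrt{c+p^2},\qquad c\le1+\sqrt{1+p^2}-\delta/2 .
\end{equation}
Evaluating at $s=0$ gives $\eps\le C\eps_0$.

\smallskip
\emph{The subsolution.} Fix $K\ge K_0$, depending only on $L,\alpha,\theta$ and large enough for the last step below. For small $\eps_0$, Proposition \ref{p:z} gives a solution of \eqref{zG} with $G=k-Kq$. By \eqref{boot} and \eqref{out}, the left sides of \eqref{c1} and \eqref{c2} are at most $CK\eps W$. By \eqref{epsW} both conditions hold once $\eps_0$ is small. Proposition \ref{p:sub} now gives the subsolution, with $|u|+|m|\le C\ell(t)$. Theorem \ref{t:h} and Remark \ref{r:h} give the mixing solutions.

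\smallskip
\emph{Boundedness.} Suppose that $u_0$ is bounded, and let $h(t)=\|z(\cdot,t)-z_0\|_\infty$. The equation gives $|\partial_tz|\le C(1+\mathcal U)$. Using \eqref{u1} with $g_0=z_0$, we get
\[
h(t)\le C\int_0^t\Bigl(\|u_0\|_\infty+\log\Bigl(e+\frac{h(\tau)}\tau\Bigr)\Bigr)d\tau
\le C''t+\frac14\int_0^t\frac{h(\tau)}\tau\,d\tau .
\]
By \eqref{boot}, $h(t)$ is at most a constant times $t+t^{1/2}$. The last integral operator multiplies $t$ by $\frac14$ and $t^{1/2}$ by $\frac12$, so iteration gives $h(t)\le\frac43C''t$. By \eqref{u1}, $u$ is bounded, and hence so is $m$.

Conversely, take any admissible subsolution. Along a sequence $\tau\to0$, the averages $\frac1\tau\int_0^\tau u\,dt$ converge weakly$^*$ to a bounded field $v$ with $\dv v=0$ and $\curl v=-\partial_{x_1}\rho_0$. Thus $u_0-v$ is harmonic. Its averages over unit discs are bounded, by the logarithmic bound stated after Lemma \ref{l:sheet}. So $u_0-v$ is bounded, and hence so is $u_0$.

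\smallskip
\emph{Continuity of the slope.} Suppose that $z_0'$ has a bounded modulus of continuity $\omega$. Put
\[
E(t)=\|\partial_sz(\cdot,t)-z_0'\|_\infty+t\|\partial_s^2z(\cdot,t)\|_\infty,\qquad E_0=\limsup_{t\to0}E(t)<\infty .
\]
The increments of $\partial_sz$ over a distance $d$ are at most $\min\{Ed/t,\,2E+\omega(d)\}$, and $\sup_{d\ge t}\omega(d)(t/d)^\alpha\to0$ as $t\to0$. For the weight $W\equiv1$ we therefore have $t^\alpha[\partial_sf]_W\le CE_0+o(1)$. As in Step 1 above, \eqref{N} holds on $(0,t_0]$ with this weight and with $N=CE_0+o(1)$ as $t_0\to0$, where $C=C(L,\alpha)$.

Since $q_0$ is uniformly continuous, the Gaussian terms in \eqref{lin}, multiplied by $t_0^j$, tend uniformly to $q_0(s_0)$ for $j=0$ and to $0$ for $j=1$. Hence $E_0\le CK^{(\alpha-1)/2}E_0$. For large $K$ this forces $E_0=0$.
\end{proof}

\section{Limits on the mixing speed}\label{s:sharp}

A thin zone releases little potential energy. The horizontal flux in it is then small, and cannot cancel the growth of an unstable mode. The next proposition makes this quantitative. The role of the potential energy goes back to \cite{Ot}; see also \cite{CFG}.

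Consider a subsolution at rest at infinity for which $\tilde\rho=\rho-\sgn x_2$ is supported in a horizontal strip. Put
\begin{equation}\label{P}
\tilde P(x,t)=-\frac1{2\pi}\int_{\R^2}\frac{x_2-x_2'}{|x-x'|^2}\,\tilde\rho(x',t)\,dx' .
\end{equation}
The part of $\tilde\rho$ that lies in $\{|x_2|\le H\}$ contributes at most $2H$ to $|\tilde P|$. The field $u+\tilde\rho e_2+\nabla\tilde P$ is harmonic. It equals its own radial mollification, so it is bounded, and it tends to $0$ as $|x_2|\to\infty$. Hence
\begin{equation}\label{darcy}
u=-\nabla\tilde P-\tilde\rho e_2 .
\end{equation}
Fix $g\in C_c^\infty(B_1(0))$ with $g\ge0$ and $g(0)>0$, and write $g_1(s)=g(s,0)$.

\begin{proposition}\label{p:obs}
Let $0<H\le1$, $R\ge H^{-1/2}$, $x^0=(s_0,0)$ and $0<T_1<T$. Suppose that in $B_{2R}(x^0)\times[0,T_1]$ we have $|\tilde P|\le R^{1/2}H$, and $\tilde\rho=0$ for $|x_2|>H$. Then for every $\xi\ge1$
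\begin{equation}\label{obs}
\frac1R\Bigl|\int z_0(s)\,g_1\Bigl(\frac{s-s_0}R\Bigr)e^{i\xi s}ds\Bigr|\le C\bigl(He^{-\xi T_1}+(1+T_1)\,\xi H^{3/2}\bigr),
\end{equation}
where $C$ depends only on $g$.
\end{proposition}

\begin{proof}
We take the representative of $\rho$ that is weakly continuous in time, and write $m$ as in \eqref{w}. Compactly supported Lipschitz functions are allowed as test functions.

Let $\chi\in C_c^\infty(B_{2R}(x^0))$ equal $1$ on $B_R(x^0)$, with $0\le\chi\le1$ and $|\nabla\chi|\le C/R$. We test the continuity equation with $x_2\chi^2$. The term with $u\sgn x_2$ drops out, because $\int u\cdot\nabla(|x_2|\chi^2)\,dx=0$. Using \eqref{darcy} and $\dv u=0$, we obtain
\begin{multline*}
\int\bigl(|u|^2+(1-\rho^2)w_2\bigr)\chi^2dx=-\frac d{dt}\int\tilde\rho\,x_2\chi^2dx\\
+2\int\chi\nabla\chi\cdot\bigl(\tilde Pu+x_2\tilde\rho u-x_2(1-\rho^2)w\bigr)dx .
\end{multline*}
Let $D=\int_0^{T_1}\!\int(|u|^2+(1-\rho^2)|w|^2)\chi^2\,dx\,dt$. Since $|w|^2\le w_2$ and $\|\nabla\chi\|_{L^2}\le C$, we get $D\le CRH^2+C(T_1D)^{1/2}R^{1/2}H$. Thus
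\begin{equation}\label{D}
D\le C(1+T_1)RH^2 .
\end{equation}

Now let $\phi(x)=g((x-x^0)/R)\,e^{i\xi x_1-\xi|x_2|}$ and $I(t)=\int\tilde\rho\phi\,dx$. Then
\[
\nabla\phi=\xi\,(i,-\sgn x_2)\,\phi+O\bigl(R^{-1}e^{-\xi|x_2|}\bigr).
\]
Put $\mathcal E(t)=R^{-1}\int_{B_R(x^0)}(|u|+|\tilde\rho|)e^{-\xi|x_2|}dx$. Testing $\curl(u+\tilde\rho e_2)=0$ with $i\phi$ gives $\xi\int(iu_1\sgn x_2-u_2-\tilde\rho)\phi\,dx=O(\mathcal E)$. In other words,
\[
\int(\sgn x_2)\,u\cdot\nabla\phi\,dx=\xi I+O(\mathcal E).
\]
The continuity equation therefore yields
\[
I'=\xi I+\int\bigl(\tilde\rho u-(1-\rho^2)w\bigr)\cdot\nabla\phi\,dx+O(\mathcal E).
\]
We multiply by $e^{-\xi t}$ and integrate over $(0,T_1)$. The integrand in the middle term is supported in a set of area at most $4RH$, and $|\nabla\phi|\le C\xi$. By the Cauchy--Schwarz inequality,
\[
|I(0)|\le CRHe^{-\xi T_1}+C\xi(RH)^{1/2}D^{1/2}+CR^{-1/2}D^{1/2}+CH .
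\]
By \eqref{D} and $H\le RH^{3/2}$, this is at most $R$ times the right side of \eqref{obs}. Finally, $|z_0|\le H$ on $[s_0-R,s_0+R]$, and so
\[
I(0)=-2\int\!\!\int_0^{z_0(s)}\phi(s,x_2)\,dx_2\,ds=-2\int z_0(s)\phi(s,0)\,ds+O(\xi RH^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
(a) We first prove \eqref{thin} with $\kappa=2\theta/3$. The speed $c=\la s\ra^{-\kappa}$ satisfies the hypotheses of Theorem \ref{t:local}, and $W\le c$. Compare each graph $f(\cdot,\mu,t)$ with the horizontal axis, whose velocity is zero, by using \eqref{comp} at a fixed large height. Then integrate the second bound in \eqref{grad} vertically. Inserting the result in \eqref{eq}, we get
\[
|\partial_tz(s,t)|\le Ct^{-\alpha}W(s)+C\int_\R\frac{|z(\sigma,t)|+c(\sigma)}{\la s-\sigma\ra^2}\,d\sigma .
\]
By \eqref{Wint} with $\kappa$ in place of $\theta$, convolution with $\la s\ra^{-2}$ maps $c$ to a function bounded by $Cc$. We apply Gronwall's inequality to $\sup_s|z|/(c+\eta)$ and let $\eta\to0$. This gives $|z|\le Cc$, and hence \eqref{thin}.

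For the negative statement let $R_n=2^n$, $\xi_n=n^2$, $a_n=R_n^{-\theta}e^{-\sqrt n}$ and
\[
z_0(s)=\sum_{n\ge1}a_n\,g_1\Bigl(\frac{s-4R_n}{R_n}\Bigr)\cos(\xi_ns).
\]
The terms have disjoint supports, and $\|\partial_s^jz_0\|_W<\infty$ for every $j$. Suppose that a subsolution at rest at infinity satisfies \eqref{thin} with $\kappa>2\theta/3$. Decreasing $\kappa$, we may assume that $\kappa<3/2$.

We apply Proposition \ref{p:obs} with $R=R_n$, $s_0=4R$, $H=AR^{-\kappa}$, $\xi=\xi_n$ and a fixed $T_1<T$. Splitting \eqref{P} at $|x_1'|=R$, we find in $B_{2R}(x^0)$
\[
|\tilde P|\le2H+\frac{CA}R\int_{-R}^R\la s\ra^{-\kappa}ds\le R^{1/2}H
\]
for large $n$, because $\kappa<3/2$. The left side of \eqref{obs} is $a_n(\frac12\int g_1^2+o(1))$, and $e^{-\xi_nT_1}\le H^{1/2}$ for large $n$. Hence $R_n^{-\theta}e^{-\sqrt n}\le Cn^2R_n^{-3\kappa/2}$, which is false for large $n$.

\smallskip
(b) The construction in Proposition \ref{p:z} preserves $2\pi$-periodicity. The flux of $u$ through one period of a level curve equals its flux through one period of a high horizontal line. It is therefore zero, as $u\to0$ at infinity. By \eqref{zG}, $z(\cdot,t)$ has mean zero. Since $|\partial_sz|\le C_0\eps_0c^{3/2}$, we obtain $|z|\le Cc$, which gives \eqref{thin2}.

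Conversely, suppose that \eqref{thin2} holds, with $a_0=c^\nu$ and $c$ small. We apply Proposition \ref{p:obs} with $\xi=1$, $T_1=\log(1/c)$ and $H=Ac(1+T_1)$. Here $|\tilde P|\le2H$, so we may let $R\to\infty$. We get $c^\nu\le C(A)\,c^{3/2}\log^{5/2}(1/c)$, which is false for small $c$.

\smallskip
(c) Let $f^\pm=z\pm ct$ and $n^\pm=(-\partial_sf^\pm,1)$, and let $V^\pm$ be the inner limits of $u\cdot n^\pm$. We claim that
\begin{equation}\label{front}
\pm(\partial_tf^\pm-V^\pm)\le1+|n^\pm| .
\end{equation}
Consider the upper sign. By \eqref{w}, the function $1-\rho\ge0$ solves the continuity equation with velocity $v=u+(1+\rho)w$, and $v\cdot n^+\le u\cdot n^++1+|n^+|$. Suppose that \eqref{front} fails at a boundary point $(x^0,t^0)$. Then $\Theta=f^+(x_1,t)-x_2$ satisfies $\partial_t\Theta+v\cdot\nabla\Theta\ge\eta>0$ in $\Omega_{mix}$ near that point. For small $r$ let
\[
\phi=\bigl(r^2-\Theta-|(x,t)-(x^0,t^0)|^2\bigr)_+ .
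\]
Wherever $(1-\rho)\phi\ne0$ we have $\Theta\ge0$, so $(1-\rho)\phi$ is supported within distance $r$ of $(x^0,t^0)$. We may therefore test with $\phi$, and we get
\[
0=\iint(1-\rho)(\partial_t\phi+v\cdot\nabla\phi)\le-(\eta-Cr)\iint_{\{\phi>0\}}(1-\rho).
\]
So $\rho=1$ near $(x^0,t^0)$, whereas $|\rho|<1$ in $\Omega_{mix}$. This contradiction proves the claim for the upper sign. For the lower sign we argue in the same way with $1+\rho$, whose velocity is $u-(1-\rho)w$.

Adding the two inequalities in \eqref{front} gives $2c\le V^+-V^-+2+|n^+|+|n^-|$. For $0\le\varphi\in C_c^\infty(\R)$, incompressibility yields
\[
\int\varphi\,(V^+-V^-)\,ds=\int_{\{|x_2-z|<ct\}}u_1\varphi'\,dx=O\bigl(t\|u(t)\|_\infty\bigr).
\]
Letting $t\to0$, we obtain $\int\varphi c\,ds\le\int\varphi\bigl(1+\sqrt{1+(z_0')^2}\bigr)ds$, which proves (c).
\end{proof}

\end{document}
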